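\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Clique}{{\rm Clique}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{\bf Weakly globally linked pairs of vertices\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
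Two vertices $u,v$ of a graph $G$ are weakly globally linked in $\R^d$ if $G$ has a generic $d$-dimensional realization whose edge lengths determine the distance between $u$ and $v$. Jord\'an and Vill\'anyi characterized these pairs for $d=2$. For $(d+1)$-connected graphs in higher dimensions they found a sufficient condition and asked whether it is necessary.

We characterize the weakly globally linked pairs, for every $d$, in all $(d+1)$-connected graphs that contain $K_{d+1}$. A pair has this property if and only if adding it as an edge does not increase the rank of the rigidity matrix, either in a generic realization or in a generic rubber band embedding. This gives a randomized polynomial time test. We also settle every pair that lies in a proper rigid induced subgraph of an arbitrary $(d+1)$-connected graph. The criterion extends to all $(d+1)$-connected graphs, where we show that it is always sufficient. Finally, for every $d\geq 3$ we answer the question of Jord\'an and Vill\'anyi in the negative and disprove Garamv\"olgyi's conjecture that globally linked pairs are stress-linked.
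\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph. By choosing a point $p_i\in\R^d$ for each $i\in V$ we obtain a {\it configuration} $p$ and a {\it framework}, or {\it realization}, $(G,p)$. Two realizations of $G$ are {\it equivalent} if each edge has the same length in both, and {\it congruent} if each pair of vertices is at the same distance in both. A framework is {\it globally rigid} if all frameworks in $\R^d$ equivalent to it are congruent to it, and {\it generic} if its coordinates are algebraically independent over $\Q$. Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} showed that the global rigidity of a generic framework can be read off from the ranks of its stress matrices. It is therefore a property of the graph, and it can be tested in randomized polynomial time in every dimension. Combinatorial characterizations are known only for $d\leq 2$ \cite{JJ}.

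We study the corresponding question for a single distance. A pair $\{u,v\}$ is {\it globally linked} in $(G,p)$ if $\|q_u-q_v\|=\|p_u-p_v\|$ whenever $(G,q)$ is equivalent to $(G,p)$ \cite{JJS}. For $d\geq 2$ this may hold in some generic realizations of $G$ and fail in others. The pair is {\it globally linked in $G$} in $\R^d$ if it holds in all of them, {\it weakly globally linked} if it holds in at least one, and {\it globally loose} if it holds in none.

Both notions are now understood in the plane. Jord\'an and Vill\'anyi \cite{JV} characterized the weakly globally linked pairs, and Jord\'an and Tanigawa \cite{JT} recently characterized the globally linked pairs. The latter paper also determines the globally linked pairs of body-bar graphs in all dimensions. For general graphs and $d\geq 3$ the known results are one-sided. Garamv\"olgyi \cite{Gar} proved that the so-called stress-linked pairs are globally linked and conjectured the converse; see also \cite{GJJ}. By \cite[Theorem 4.5]{JV}, a pair in a $(d+1)$-connected graph is weakly globally linked if it lies in a rigid subgraph $G[V_0]$ for which an auxiliary graph $\Clique(G,V_0)$ is globally rigid. It is asked in \cite[Section 6.2]{JV} whether every weakly globally linked pair arises in this way.

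We give a criterion that works in every dimension. Call a framework {\it taut} if its points are in general position and it has a positive semidefinite stress matrix of rank $|V|-d-1$. Every $(d+1)$-connected graph has taut realizations \cite{Alf}, but none of them is generic unless the graph is globally rigid. Let $r_d(G)$ be the maximum rank of the rigidity matrix over all realizations of $G$ in $\R^d$, and let $t_d(G)$ be its maximum rank over the taut ones. The criterion is
\begin{equation}\label{crit}
r_d(G+uv)=r_d(G)\quad\hbox{and}\quad t_d(G+uv)=t_d(G).
\end{equation}
We prove that (\ref{crit}) implies weak global linkedness in every $(d+1)$-connected graph (Theorem \ref{suff}). Our main result (Theorem \ref{main}) states that (\ref{crit}) is also necessary if $G$ contains $K_{d+1}$, and in some further cases. Graphs containing $K_{d+1}$ arise, for example, from networks in which the positions of $d+1$ nodes are known. For these graphs (\ref{crit}) can be tested by solving one random system of linear equations and computing four ranks. As a consequence we obtain, for every $(d+1)$-connected graph, a necessary and sufficient condition for all pairs that lie in a proper rigid induced subgraph (Theorem \ref{cliquethm}). These results contain both the $d$-dimensional sufficient condition of \cite{JV} and its characterization for $3$-connected graphs in the plane. We also show that for every $d\geq 3$ the question of \cite{JV} has a negative answer and the conjecture of \cite{Gar} is false (Proposition \ref{bip}).

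We do not prove that (\ref{crit}) is necessary for all $(d+1)$-connected graphs, and we do not treat graphs of lower connectivity. The remaining cases are described in Section \ref{sec:open}.

Taut frameworks were constructed by Alfakih \cite{Alf} from the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}. The irreducible families formed by these frameworks and their stresses were studied by Connelly, Gortler and Theran \cite{CGT,CGTgp}, whose work is our starting point. The use of parity to find a second realization goes back to \cite{GHT}. The main new ingredients are a description of the stresses of all frameworks near a typical taut one, and an odd degree argument which shows that what happens near this one framework constrains every generic realization.

Section \ref{sec:pre} collects the definitions and earlier results. Section \ref{sec:taut} develops the properties of taut frameworks. Sufficiency is proved in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. Section \ref{sec:conc} contains the algorithm, the counterexample and the open cases.

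\section{Preliminaries}\label{sec:pre}

The dimension $d\geq 1$ is fixed, and we usually omit the words ``in $\R^d$''. For a graph $G=(V,E)$ we put $n=|V|$ and $D=n-d-1$.

\subsection{Motions and stresses}

We regard a configuration as a matrix $p\in\R^{V\times d}$ with rows $p_i$, and write $\hat p=[\,p\mid\one\,]$ for $p$ with an all-ones column appended. It is in {\it general position} if any $d+1$ rows of $\hat p$ are linearly independent. For matrices we use the inner product $\langle x,y\rangle={\rm tr}(x^Ty)$.

The {\it rigidity matrix} $R(G,p)$ is the matrix of the linear map $x\mapsto(\langle p_i-p_j,x_i-x_j\rangle)_{ij\in E}$ on $\R^{V\times d}$. Its kernel $F(G,p)$ is the space of (infinitesimal) {\it motions}. The motions $pK+\one b^T$, where $K$ is skew-symmetric and $b\in\R^d$, are {\it trivial}. They form a space of dimension $\binom{d+1}{2}$ if $p$ affinely spans $\R^d$. The maximum rank $r_d(G)$ of $R(G,p)$ is attained on an open dense set that contains all generic $p$. The graph is {\it rigid} if it is complete, or if $n\geq d+2$ and $r_d(G)=dn-\binom{d+1}{2}$. A rigid induced subgraph containing $u$ and $v$ is called {\it $(u,v)$-rigid}. The terms {\it $\cR_d$-independent} and {\it $\cR_d$-circuit} refer to the matroid with rank function $r_d$.

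Let $\Lambda(G)$ be the space of symmetric $V\times V$ matrices $\omega$ with $\omega\one=0$ and with $\omega_{ij}=0$ for all distinct non-adjacent $i,j$. It has dimension $|E|$, and its members satisfy
\begin{equation}\label{energy}
x^T\omega y=-\sum_{ij\in E}\omega_{ij}(x_i-x_j)(y_i-y_j)^T\qquad (x,y\in\R^{V\times d}).
\end{equation}
Taking traces shows that $F(G,p)$ is the orthogonal complement of $\Lambda(G)p=\{\omega p:\omega\in\Lambda(G)\}$. The space of {\it stresses}, or stress matrices, of $(G,p)$ is
$$S(G,p)=\{\omega\in\Lambda(G):\omega p=0\}.$$
Its dimension is $|E|-\rank R(G,p)$. We write $\Lambda$, $F(p)$ and $S(p)$ when $G$ is clear.

The pair $\{u,v\}$ is {\it linked in $(G,p)$} if $\rank R(G+uv,p)=\rank R(G,p)$, that is, if $F(G+uv,p)=F(G,p)$. For non-adjacent $u,v$ this holds if and only if some $\omega\in S(G+uv,p)$ has $\omega_{uv}\neq 0$. The pair is {\it linked in $G$} if $r_d(G+uv)=r_d(G)$.

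We shall use the well-known averaging identity, see e.g.\ \cite{CW}: if $p=m+x$ and $q=m-x$, then
\begin{equation}\label{avg}
\|p_i-p_j\|^2-\|q_i-q_j\|^2=4\langle m_i-m_j,x_i-x_j\rangle .
\end{equation}

\subsection{Global rigidity and weak global linkedness}

\begin{theorem}\label{stress}
Let $G$ be a graph with $n\geq d+2$.\\
(a) \cite{Con} If a generic realization of $G$ has a stress of rank $D$, then $G$ is globally rigid.\\
(b) \cite{CGT} If $G$ is globally rigid, then some generic realization of $G$ has a positive semidefinite stress of rank $D$.
\end{theorem}

The next lemma combines Lemmas 3.3, 3.2, 3.5 and 4.1 of \cite{JV}.

\begin{lemma}\label{jv}
Let $u,v$ be vertices of a graph $G$.\\
(a) If $\{u,v\}$ is weakly globally linked in $G$, then it is linked in $G$.\\
(b) If $\{u,v\}$ is weakly globally linked in $G$ and $G+uv$ is globally rigid, then $G$ is globally rigid.\\
(c) Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is complete and $u,v\in V(G_1)$. Then $\{u,v\}$ is weakly globally linked in $G$ if and only if it is weakly globally linked in $G_1$.\\
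(d) Let $G[V_0]$ be $(u,v)$-rigid and let $e$ be an edge of $G-V_0$. If $\{u,v\}$ is weakly globally linked in the contracted graph $G/e$, then it is weakly globally linked in $G$.
\end{lemma}

\begin{lemma}\label{feas}\cite[Proposition 2.1, Lemma 4.6]{JV}\\
(a) The frameworks equivalent to a given generic realization of a rigid graph fall into finitely many congruence classes.\\
(b) Let $p$ be a configuration of a finite set $U$, and let $Q$ be a finite set of configurations of $U$, none of which is congruent to $p$. Then there is a non-empty open set of points $y\in\R^d$ for which no $q\in Q$ and $y'\in\R^d$ satisfy $\|q_i-y'\|=\|p_i-y\|$ for all $i\in U$.
\end{lemma}

\subsection{Orthogonal representations and generic points}

Let $G$ be $(d+1)$-connected. Then $D\geq 1$, and each vertex is non-adjacent to at most $D-1$ other vertices. Fix an ordering of $V$. For a matrix $z\in\R^{D\times V}$ with columns $z_i$, define the columns of $e(z)\in\R^{D\times V}$ one by one: $e_i$ is the orthogonal projection of $z_i$ onto the orthogonal complement of $\{e_j: j<i,\ ij\notin E\}$. Non-adjacent vertices thus receive orthogonal vectors.

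\begin{theorem}\label{lss}\cite{LSS}
If $G$ is $(d+1)$-connected, then for almost all $z$ any $D$ columns of $e(z)$ are linearly independent.
\end{theorem}

We also need Gale duality in the following form. Suppose that $A\in\R^{D\times V}$ has rank $D$, $P\in\R^{V\times(d+1)}$ has rank $d+1$, and $AP=0$. Then a set of $d+1$ rows of $P$ is independent if and only if the complementary set of $D$ columns of $A$ is independent.

Let $Z\subseteq\C^k$ be an irreducible variety defined over $\Q$. A point of $Z$ is a {\it generic point of $Z$} if every polynomial over $\Q$ that vanishes at it vanishes on $Z$. Equivalently, its coordinates have transcendence degree $\dim Z$. A matrix of rational functions over $\Q$ has the same rank at all generic points of $Z$, and this is its maximum rank on $Z$. Generic points are smooth. Near a real generic point the real points of $Z$ form a manifold of dimension $\dim Z$, in which the generic points are dense. For the standard facts on semialgebraic sets see \cite{BCR}.

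\section{Properties of taut frameworks in $\R^d$}\label{sec:taut}

In this section $G$ is $(d+1)$-connected. We call $(p,\Omega)$ a {\it taut pair}, and $p$ a {\it taut configuration} of $G$, if $p$ is in general position and $\Omega\in S(p)$ is positive semidefinite of rank $D$. The kernel of $\Omega$ is then the column space of $\hat p$. We can write $\Omega=A^TA$ with $A\in\R^{D\times V}$, and any $D$ columns of $A$ are independent by Gale duality. The set of taut pairs is denoted by $\cT(G)$.

The first lemma is essentially due to Alfakih and Ye \cite{AY}. We include the short proof.

\begin{lemma}\label{basic}
Let $(p,\Omega)$ be a taut pair.\\
(a) If $C$ is a symmetric matrix with $(p_i-p_j)^TC(p_i-p_j)=0$ for all $ij\in E$, then $C=0$.\\
(b) We have $\dim\Omega F(p)=\dim F(p)-\binom{d+1}{2}$ and $\Omega F(p)\cap F(p)^\perp=\{0\}$.\\
(c) The framework $(G,p)$ is globally rigid.
\end{lemma}

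\begin{proof}
(a) Put $Q_{ij}=(p_i-p_j)^TC(p_i-p_j)$ and $h_i=p_i^TCp_i$. Then $Q=h\one^T+\one h^T-2pCp^T$, so $\Omega Q=(\Omega h)\one^T$. As $Q$ vanishes on the diagonal and on the edges, the diagonal of $\Omega Q$ is zero. Hence $\Omega h=0$, and so $\Omega Q=0$. Thus each column of $Q$ lies in the column space of $\hat p$. It has at least $d+2$ zero entries, so it is zero by general position. Therefore $Q=0$, and $C=0$ since $p$ affinely spans $\R^d$.

(b) If $x\in F(p)$ and $\Omega x=0$, then $x=pK+\one b^T$ for some matrix $K$, and (a) gives $K+K^T=0$. So the kernel of $\Omega$ on $F(p)$ is the space of trivial motions. If $x\in F(p)$ and $\Omega x\in F(p)^\perp$, then $\langle x,\Omega x\rangle=0$, and hence $\Omega x=0$.

(c) If $(G,q)$ is equivalent to $(G,p)$, then $\langle q,\Omega q\rangle=\langle p,\Omega p\rangle=0$ by (\ref{energy}). Hence $q=pK+\one b^T$ for some $K$, and (a) shows that $KK^T$ is the identity.
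\end{proof}

\subsection{The variety of taut configurations}

Following \cite{Alf,CGT}, we parametrize the taut pairs. Fix a set $X_0$ of $d+1$ vertices. Let $z\in\R^{D\times V}$ be such that any $D$ columns of $e=e(z)$ are independent, and let $B\in\R^{X_0\times(d+1)}$ be invertible. Let $P\in\R^{V\times(d+1)}$ be the unique matrix with $eP=0$ whose rows in $X_0$ form $B$, and let $h$ be its last column. If $h$ has no zero entry, we call $(z,B)$ {\it admissible} and put
\begin{equation}\label{param}
\hat p=\diag(h)^{-1}P,\qquad A=e\diag(h),\qquad \Omega=A^TA,\qquad \Phi(z,B)=(p,\Omega).
\end{equation}
By Theorem \ref{lss} the admissible parameters form a non-empty Zariski open set, defined over $\Q$, on which $\Phi$ is given by rational functions over $\Q$. By Gale duality $\Phi(z,B)$ is a taut pair. Conversely, a taut pair $(p,A^TA)$ is obtained from $z=A$ and $B=\hat p|_{X_0}$. Thus $\Phi$ maps the admissible parameters continuously onto $\cT(G)$.

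It follows that the Zariski closure $Z(G)\subseteq\C^{V\times d}$ of the set of taut configurations is irreducible and defined over $\Q$. A taut configuration is {\it typical} if it is a generic point of $Z(G)$. Algebraically independent parameters $(z,B)$ give typical taut configurations, and $\rank R(G,p)=t_d(G)$ whenever $p$ is typical.

The dimension count in the next lemma is equivalent to the one in \cite{CGTgp}.

\begin{lemma}\label{manifold}
The set $\cT(G)$ is open in $\{(p,\Omega)\in\R^{V\times d}\times\Lambda:\Omega p=0\}$, and it is a manifold of dimension $|E|+\binom{d+1}{2}$. At a taut pair $(p,\Omega)$, the image of the differential of the projection $\pi:\cT(G)\to\R^{V\times d}$ is $(\Omega F(p))^\perp$, and it has dimension $\rank R(G,p)+\binom{d+1}{2}$.
\end{lemma}

\begin{proof}
Being in general position and having at least $D$ positive eigenvalues are open conditions. This proves the first assertion.

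Let $I=V-X_0$. If $p$ is in general position, then a matrix $y\in\R^{V\times d}$ with $y|_I=0$ and $\hat p^Ty=0$ is zero. Hence near a taut pair the equation $\Omega p=0$ is equivalent to the $dD+\binom{d+1}{2}$ equations $(\Omega p)|_I=0$ and $p^T\Omega p=0$. Their differential at a taut pair is
$$(w,\omega)\mapsto\big((\Omega w+\omega p)|_I,\ p^T\omega p\big).$$
By (\ref{energy}) and Lemma \ref{basic}(a), every symmetric $d\times d$ matrix has the form $p^T\omega p$ with $\omega\in\Lambda$. The block $\Omega_{II}$ is invertible. So the differential is onto, and $\cT(G)$ is a manifold of dimension $dn+|E|-dD-\binom{d+1}{2}=|E|+\binom{d+1}{2}$.

Applying the remark on $y$ to $y=\Omega w+\omega p$, we see that the tangent space is given by $\Omega w+\omega p=0$. Its projection is $\{w:\Omega w\in\Lambda p\}=(\Omega F(p))^\perp$, whose dimension is given by Lemma \ref{basic}(b).
\end{proof}

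\begin{lemma}\label{invariance}
We have $\dim Z(G)=t_d(G)+\binom{d+1}{2}$. Every typical taut configuration $p^0$ has an open neighbourhood $N$ in $Z(G)\cap\R^{V\times d}$ which is a manifold of this dimension and consists of taut configurations $p$ with $\rank R(G,p)=t_d(G)$. If $p\in N$ and $(p,\Omega)$ is a taut pair, then the normal space of $N$ at $p$ is $\Omega F(p)$, and
\begin{equation}\label{inv}
\omega F(p)\subseteq\Omega F(p)\quad\hbox{for all }\omega\in S(p).
\end{equation}
\end{lemma}

\begin{proof}
The dimension of $Z(G)$ equals that of the semialgebraic set $\pi(\cT(G))$, which is the maximum rank of the differential of $\pi$. So the formula follows from Lemma \ref{manifold}. Near $p^0$ the real points of $Z(G)$ form a manifold of this dimension, and $\pi$ is a submersion into this manifold at each taut pair $(p^0,\Omega)$. Hence all real points of $Z(G)$ close to $p^0$ are taut. Their rigidity matrices have rank $t_d(G)$ by semicontinuity. This gives $N$.

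For a taut pair $(p,\Omega)$ with $p\in N$, the image $(\Omega F(p))^\perp$ of the differential of $\pi$ lies in the tangent space of $N$ and has the same dimension. So $\Omega F(p)$ is the normal space, and in particular it does not depend on $\Omega$. If $\omega\in S(p)$, then $(p,\Omega+\varepsilon\omega)$ is taut for small $\varepsilon>0$. Thus $(\Omega+\varepsilon\omega)F(p)=\Omega F(p)$, which implies (\ref{inv}).
\end{proof}

We can now interpret the second condition in (\ref{crit}).

\begin{lemma}\label{equiv}
Let $u,v$ be non-adjacent and let $p^0$ be a typical taut configuration of $G$. Then $t_d(G+uv)\geq t_d(G)$, and the following are equivalent:\\
(a) $t_d(G+uv)=t_d(G)$,\\
(b) $Z(G+uv)=Z(G)$,\\
(c) $\{u,v\}$ is linked in $(G,p^0)$.
\end{lemma}

\begin{proof}
Put $G'=G+uv$ and $t=t_d(G)$. Since $\cT(G)\subseteq\cT(G')$, we have $Z(G)\subseteq Z(G')$ and
$$t=\rank R(G,p^0)\leq\rank R(G',p^0)\leq t_d(G').$$
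So (a) implies (c). By the dimension formula of Lemma \ref{invariance}, (b) implies (a).

Suppose that (c) holds and take $N$ from Lemma \ref{invariance}. As $p^0$ is a generic point of $Z(G)$, we have $\rank R(G',p)=t$ for all $p\in N$. Therefore the pairs $(p,\omega)$ with $p\in N$ and $\omega\in S(G',p)$ form a manifold of dimension
$$t+\binom{d+1}{2}+(|E|+1-t)=\dim\cT(G').$$
Near a taut pair $(p^0,\Omega)$ this manifold lies in $\cT(G')$, so it contains a non-empty open subset of $\cT(G')$. Hence the parametrization (\ref{param}) for $G'$ gives $p\in Z(G)$ on a non-empty open set of parameters, and therefore for all admissible parameters. This proves (b).
\end{proof}

\subsection{Frameworks close to a taut framework}

Fix a typical taut configuration $p^0$ and a neighbourhood $N$ as in Lemma \ref{invariance}. The dimension of $F(p)$ is constant on $N$, so
$$\cF=\{(p,x):p\in N,\ x\in F(p)\}$$
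is a vector bundle over $N$. The next lemma shows that every configuration near $p^0$ has the form $p+x$ with $(p,x)\in\cF$, and it determines the stresses of such a configuration exactly.

\begin{lemma}\label{local}
(a) The map $\cF\to\R^{V\times d}$, $(p,x)\mapsto p+x$, is a submersion at $(p^0,0)$.\\
(b) For all $(p,x)\in\cF$ sufficiently close to $(p^0,0)$ we have
$$S(p+x)=\{\omega\in S(p):\omega x=0\}.$$
\end{lemma}

\begin{proof}
Let $L(p)$ be the normal space of $N$ at $p$. By Lemmas \ref{invariance} and \ref{basic}(b) we have $L(p^0)\cap F(p^0)^\perp=\{0\}$. The image of the differential in (a) is $L(p^0)^\perp+F(p^0)$, which is therefore the whole space.

For (b) choose a complement $\Lambda_1$ of $S(p^0)$ in $\Lambda$, and consider the linear map
$$\Lambda_1\to\R^{V\times d}/L(p),\qquad\omega_1\mapsto\omega_1(p+x)+L(p).$$
It is injective at $(p^0,0)$, because $\Lambda p^0=F(p^0)^\perp$. Since $L(p)$ depends continuously on $p$, it is injective for all $(p,x)$ near $(p^0,0)$. Taking $x=0$ and comparing dimensions, we get $\Lambda=\Lambda_1\oplus S(p)$.

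Let $\omega\in S(p+x)$ and write $\omega=\omega_1+\omega_0$ according to this decomposition. Then $\omega_1(p+x)=-\omega_0x$, which lies in $L(p)$ by (\ref{inv}). Hence $\omega_1=0$, so $\omega\in S(p)$ and $\omega x=0$. The other inclusion is obvious.
\end{proof}

\section{A sufficient condition for weak global linkedness in $\R^d$}\label{sec:suff}

We continue to assume that $G$ is $(d+1)$-connected. Let
$$S_0(p)=\{\omega\in S(p):\omega x=0\ \hbox{for all}\ x\in F(p)\}.$$
We first show that a single motion suffices to test membership in $S_0(p)$. Together with Lemma \ref{local}, this will imply that an edge which is stressed in the generic realizations of $G$ is stressed in all realizations near a typical taut one.

\subsection{The commutation lemma}

By (\ref{inv}) the stresses of $p$ act as linear operators on its motions, modulo the trivial ones. The point of the next proof is that these operators commute. The passage to a limit which is fixed by all sign changes is an elementary instance of the ``going down'' method from the theory of essential dimension, see \cite{RY}.

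\begin{lemma}\label{commute}
Let $p$ be a typical taut configuration of $G$. Then $\{\omega\in S(p):\omega x=0\}=S_0(p)$ for all $x$ in an open dense subset of $F(p)$.
\end{lemma}

\begin{proof}
The left hand side contains $S_0(p)$, and its dimension attains its minimum on an open dense subset of $F(p)$. This minimum and $\dim S_0(p)$ are the same for all generic points $p$ of $Z(G)$. So it is enough to find one typical $p$ and one $x\in F(p)$ for which equality holds.

\medskip
\noindent{\bf Step 1: a space of operators.}
Let $(z,B)$ be algebraically independent parameters, and let $p$, $A$ and $\Omega$ be given by (\ref{param}). For $x\in F(p)$ let $\hat x$ be obtained from $x$ by appending the column $(-\langle x_i,p_i\rangle)_{i\in V}$. The $ij$-entry of $\delta=\hat x\hat p^T+\hat p\hat x^T$ is $-\langle p_i-p_j,x_i-x_j\rangle$, so $\delta$ vanishes on the diagonal and on the edges. Hence for $\omega\in S(p)$ the matrix $\omega\delta=\omega\hat x\hat p^T$ has zero diagonal, that is,
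\begin{equation}\label{diagzero}
\langle(\omega\hat x)_i,\hat p_i\rangle=0\quad\hbox{for all }i\in V.
\end{equation}
In particular, $\omega x$ determines the last column of $\omega\hat x$.

Every $\omega\in S(p)$ equals $A^TTA$ for a unique symmetric $D\times D$ matrix $T$. Let $\cS$ be the space of these matrices $T$, and let $M=\{A\hat x:x\in F(p)\}$. If $\omega=A^TTA\in S(p)$ and $x\in F(p)$, then by (\ref{inv}) there is an $x'\in F(p)$ with $\omega x=\Omega x'$. By (\ref{diagzero}) we have $\omega\hat x=\Omega\hat x'$. As $A^T$ is injective, $TA\hat x=A\hat x'$. Thus $TM\subseteq M$ for all $T\in\cS$.

Let $U\subseteq\R^D$ be the span of the columns of the members of $M$, and let $\Pi$ be the orthogonal projection onto $U$. If $U=\{0\}$, then $S_0(p)=S(p)$ and we are done, so assume otherwise. Each $T\in\cS$ maps $U$ into itself and hence commutes with $\Pi$. Let $\cJ=\cJ(z,B)$ be the space of those symmetric matrices that are linear combinations of non-empty products of the matrices $\Pi T$, $T\in\cS$. It is closed under taking positive powers. Its members map $\R^D$ into $U$, and $M$ into $M$.

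\medskip
\noindent{\bf Step 2: no member of $\cJ$ has a non-zero simple eigenvalue.}
Suppose that some member has such an eigenvalue, with unit eigenvector $\theta$. Then $\theta\in U$. Moreover $\theta\theta^T\in\cJ$, since this matrix is a polynomial without constant term in the given member. By the definition of $U$ there is an $x\in F(p)$ for which $\nu^T=\theta^TA\hat x$ is non-zero. Now $\theta\nu^T\in M$, say $\theta\nu^T=A\hat x'$. Applying (\ref{diagzero}) to $\Omega$ and $x'$ gives
$$\langle a_i,\theta\rangle\,\langle\nu,\hat p_i\rangle=0\quad\hbox{for all }i\in V,$$
where $a_i$ is the column of $A$ indexed by $i$. By general position the first factor vanishes for at most $D-1$ vertices, and the second for at most $d$. This is a contradiction, as $D-1+d<n$.

\medskip
\noindent{\bf Step 3: a symmetric limit.}
The space $\cJ(z,B)$ is constructed by linear algebra over the field $\Q(z,B)$. Hence its dimension $k$ is the same for all algebraically independent parameters, and there is a vector $f$ of polynomials over $\Q$ such that $f(z,B)$ is a vector of Pl\"ucker coordinates of $\cJ(z,B)$ for all such parameters.

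Let $\sigma=\diag(\sigma_1,\dots,\sigma_D)$ with $\sigma_a=\pm1$. We have $e(\sigma z)=\sigma e(z)$. So replacing $z$ by $\sigma z$ leaves $p$ and $\Omega$ unchanged and replaces $A$ by $\sigma A$. It follows that
\begin{equation}\label{equivar}
\cJ(\sigma z,B)=\sigma\cJ(z,B)\sigma .
\end{equation}

Fix $(z,B)$ and expand $f(\diag(s)z,B)=\sum_\alpha s^\alpha f_\alpha$ as a polynomial in $s=(s_1,\dots,s_D)$. Choose a vector $w$ of positive integers such that, among the exponents $\alpha$ with $f_\alpha\neq0$, a unique exponent $\beta$ minimizes $\langle w,\alpha\rangle$. For rational $\tau>0$ put
$$z_\tau=\diag(\tau^{w_1},\dots,\tau^{w_D})z,\qquad\cJ_\tau=\cJ(z_\tau,B).$$
The parameters $(\sigma z_\tau,B)$ are algebraically independent, and $\tau^{-\langle w,\beta\rangle}f(\sigma z_\tau,B)$ tends to $\pm f_\beta$ as $\tau\to0$. By (\ref{equivar}) the spaces $\sigma\cJ_\tau\sigma$ therefore converge, in the Grassmannian, to a $k$-dimensional space $\cJ_0$ of symmetric matrices that does not depend on $\sigma$. Thus $\cJ_\tau\to\cJ_0$, and $\sigma\cJ_0\sigma=\cJ_0$ for all $\sigma$.

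We claim that all members of $\cJ_0$ are diagonal. Suppose that $T\in\cJ_0$ and $T_{ab}\neq0$ for some $a\neq b$. The matrix $2^{-D}\sum_\sigma\sigma_a\sigma_b\,\sigma T\sigma$ belongs to $\cJ_0$. It has the entry $T_{ab}$ in positions $ab$ and $ba$ and zeros elsewhere, so it has a non-zero simple eigenvalue. Then so does some member of $\cJ_\tau$ for small $\tau$, contradicting Step 2.

The diagonal entries, viewed as linear functions on $\cJ_0$, therefore span its dual space. So at least $k$ of these functions are distinct and non-zero, and some $T\in\cJ_0$ has at least $k$ distinct non-zero eigenvalues. Hence $T,T^2,\dots,T^k$ are linearly independent. For small $\tau$ the same holds for some member of $\cJ_\tau$, whose powers then span $\cJ_\tau$. We conclude that the members of $\cJ_\tau$ commute.

\medskip
\noindent{\bf Step 4: the choice of $x$.}
Take the parameters $(z_\tau,B)$ for such a $\tau$. The members of $\cS$ commute on $U$, so $U$ has an orthonormal basis $\theta_1,\dots,\theta_l$ of common eigenvectors. By the definition of $U$, each set $\{x\in F(p):\theta_j^TA\hat x=0\}$ is a proper subspace of $F(p)$. Choose $x$ outside all of them.

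Suppose that $\omega=A^TTA\in S(p)$ and $\omega x=0$. Then $\omega\hat x=0$ by (\ref{diagzero}), so $TA\hat x=0$. Multiplying by $\theta_j^T$ shows that the eigenvalue of $T$ at $\theta_j$ is zero for each $j$. Hence $T$ vanishes on $U$, and $\omega\in S_0(p)$.
\end{proof}

\begin{lemma}\label{stressed}
Let $p^0$ be a typical taut configuration of $G$, and let $uv$ be an edge with $r_d(G-uv)=r_d(G)$. Then for every $m\in\R^{V\times d}$ sufficiently close to $p^0$ there is a stress $\omega\in S(G,m)$ with $\omega_{uv}\neq0$.
\end{lemma}

\begin{proof}
The configurations $m$ with $\rank R(G-uv,m)=r_d(G)$ form an open dense set, and each of them has such a stress. By Lemma \ref{local}(a), every neighbourhood of $(p^0,0)$ in $\cF$ contains a non-empty open set of pairs $(p,x)$ for which $p+x$ is in this set. So we can choose such a pair for which Lemma \ref{local}(b) applies, $p$ is typical, and $x$ is as in Lemma \ref{commute}. Then $S(p+x)=S_0(p)$, and hence some $\omega\in S_0(p)$ has $\omega_{uv}\neq0$. Since $p$ and $p^0$ are both generic points of $Z(G)$, the same holds for $S_0(p^0)$.

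For $p\in N$ near $p^0$, the space $F(p)$ has a basis given by rational functions of $p$ over $\Q$. So $S_0(p)$ is the kernel of a matrix of such functions. This matrix has maximum rank at $p^0$, and thus $S_0(p)$ depends continuously on $p\in N$ near $p^0$. It follows that for all these $p$ there is an $\omega\in S_0(p)$ with $\omega_{uv}\neq0$. This $\omega$ is a stress of $p+x$ for every $x\in F(p)$. By Lemma \ref{local}(a) these configurations $p+x$ cover a neighbourhood of $p^0$.
\end{proof}

\subsection{The sufficient condition}

\begin{theorem}\label{suff}
Let $G$ be a $(d+1)$-connected graph. Then every pair $\{u,v\}$ that satisfies (\ref{crit}) is weakly globally linked in $G$ in $\R^d$. Moreover, there is a single generic realization of $G$ in which all these pairs are globally linked.
\end{theorem}

\begin{proof}
Let $p^0$ be a typical taut configuration of $G$, and let $\{u,v\}$ be a non-adjacent pair satisfying (\ref{crit}). By Lemma \ref{equiv} we have $Z(G+uv)=Z(G)$, so $p^0$ is also a typical taut configuration of $G+uv$. Lemma \ref{stressed}, applied to $G+uv$, gives an open ball $W$ around $p^0$ such that for each $m\in W$ some stress of $(G+uv,m)$ is non-zero on $uv$. In other words, $\{u,v\}$ is linked in $(G,m)$ for all $m\in W$. We may take the same ball for all pairs satisfying (\ref{crit}).

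We claim that if $p$ is close enough to $p^0$, then every realization equivalent to $(G,p)$ is congruent to one in $W$. Otherwise there are $p^k\to p^0$ and realizations $(G,q^k)$ equivalent to $(G,p^k)$, none of which is congruent to a realization in $W$. As $G$ is connected, after translating and passing to a subsequence we may assume that $q^k\to q$. Then $(G,q)$ is equivalent to $(G,p^0)$, so by Lemma \ref{basic}(c) an isometry of $\R^d$ takes $q$ to $p^0$. This isometry takes $q^k$ into $W$ for large $k$, a contradiction.

Choose a generic $p\in W$ for which the claim holds, and let $(G,q)$ be equivalent to $(G,p)$. We may assume that $q\in W$. Then $m=(p+q)/2$ is in $W$, and $x=(p-q)/2$ is a motion of $(G,m)$ by (\ref{avg}). Hence $x$ is also a motion of $(G+uv,m)$, and (\ref{avg}) gives $\|p_u-p_v\|=\|q_u-q_v\|$.
\end{proof}

\section{Weakly globally linked pairs in $\R^d$}\label{sec:nec}

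We now turn to necessity. We call a $(d+1)$-connected graph {\it anchored} if it has a set $X$ of $d+1$ vertices that are pairwise linked in $(G,p^0)$, where $p^0$ is a typical taut configuration. This does not depend on the choice of $p^0$. Every $(d+1)$-connected graph that contains $K_{d+1}$ is anchored.

\subsection{The parity lemma}

Lemma \ref{local} writes each configuration near $p^0$ as $m+x$, where $m\in Z(G)$ and $x$ is a motion of $(G,m)$. For anchored graphs we show that every generic configuration has a real decomposition of this kind. Then $m-x$ is the equivalent realization we need.

\begin{lemma}\label{parity}
Let $G$ be anchored and let $(G,p)$ be a generic realization. Then there is an equivalent realization $(G,q)$ in $\R^d$ such that $\|q_u-q_v\|\neq\|p_u-p_v\|$ for every pair with $t_d(G+uv)>t_d(G)$.
\end{lemma}

\begin{proof}
Let $p^0$ and $X$ be as in the definition, and put $t=t_d(G)$. In this proof we also allow complex configurations and motions, defined by the same bilinear equations.

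Let $Z^\circ$ be the set of those $m\in Z(G)$ for which $\rank R(G,m)=t$ and $\hat m|_X$ is invertible. It is Zariski open in $Z(G)$ and contains $p^0$. If we add all edges within $X$, the rigidity matrix still has rank $t$ at $p^0$, and hence rank at most $t$ on $Z(G)$. So for $m\in Z^\circ$ every motion of $(G,m)$ restricts to a motion of the simplex on $X$, and thus agrees on $X$ with a unique trivial motion. It follows that
$$F_X(m)=\{x\in F(m):x|_X=0\}$$
is a complement of the trivial motions in $F(m)$. By Lemma \ref{invariance} its dimension is $dn-t-\binom{d+1}{2}=dn-\dim Z(G)$.

The pairs $(m,x)$ with $m\in Z^\circ$ and $x\in F_X(m)$ form a vector bundle over $Z^\circ$. Its Zariski closure $Y$ is an irreducible variety of dimension $dn$, defined over $\Q$. Every $(m,x)\in Y$ satisfies the closed conditions
\begin{equation}\label{closed}
m\in Z(G),\qquad x\in F(m),\qquad x|_X=0.
\end{equation}
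Define $\varphi:Y\to\C^{V\times d}$ by $\varphi(m,x)=m+x$.

We claim that every real configuration close enough to $p^0$ has exactly one real preimage under $\varphi$. Take $N$ from Lemma \ref{invariance}, small enough that $N\subseteq Z^\circ$. By (\ref{closed}), near $(p^0,0)$ the real points of $Y$ are exactly the real pairs $(m,x)$ with $m\in N$ and $x\in F_X(m)$. They form a manifold of dimension $dn$. The tangent space $T_{p^0}N=(\Omega F(p^0))^\perp$ contains the trivial motions. So the image of the differential of $\varphi$ at $(p^0,0)$ is $T_{p^0}N+F_X(p^0)=T_{p^0}N+F(p^0)$, which is the whole space by Lemma \ref{local}(a). Hence $\varphi$ maps a real neighbourhood of $(p^0,0)$ in $Y$ bijectively onto a neighbourhood of $p^0$.

To exclude other real preimages, let $(m^k,x^k)$ be real points of $Y$ such that $p^k=m^k+x^k$ tends to $p^0$. By (\ref{avg}) and (\ref{closed}), the configuration $q^k=m^k-x^k$ is equivalent to $p^k$ and agrees with it on $X$. So the sequence $q^k$ is bounded. Each of its limit points is congruent to $p^0$ by Lemma \ref{basic}(c) and agrees with $p^0$ on $X$, and hence equals $p^0$. Thus $(m^k,x^k)\to(p^0,0)$. The claim follows.

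Now let $p$ be any generic real configuration. Each point of $\varphi^{-1}(p)$ has transcendence degree at least $dn=\dim Y$. So it is a generic point of $Y$ and is algebraic over $\Q(p)$, and in particular the variety $\varphi^{-1}(p)$ is finite. Its cardinality is the same for all generic $p$, because any two of them are related by a field automorphism of $\C$. The non-real points of $\varphi^{-1}(p)$ come in conjugate pairs. Choosing $p$ close to $p^0$, we see from the claim that the common cardinality is odd. Therefore $\varphi^{-1}(p)$ contains a real point $(m,x)$ for every generic real $p$.

Put $q=m-x$. Then $(G,q)$ is equivalent to $(G,p)$ by (\ref{avg}). Suppose that $t_d(G+uv)>t$. By Lemma \ref{equiv} some motion of $(G,p^0)$ is not a motion of $(G+uv,p^0)$, and after subtracting a trivial motion we may assume that it lies in $F_X(p^0)$. So the polynomial $\langle m_u-m_v,x_u-x_v\rangle$ does not vanish identically on $Y$, and hence it is non-zero at our generic point $(m,x)$. Now (\ref{avg}) gives $\|q_u-q_v\|\neq\|p_u-p_v\|$.
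\end{proof}

\subsection{The characterization}

The next lemma restates Theorem \ref{stress} in terms of $t_d$.

\begin{lemma}\label{gr}
A $(d+1)$-connected graph $G$ is globally rigid if and only if $t_d(G)=r_d(G)$.
\end{lemma}

\begin{proof}
If $G$ is globally rigid, then it has a generic taut configuration by Theorem \ref{stress}(b), so $t_d(G)=r_d(G)$. Conversely, let $p^0$ be taut with $\rank R(G,p^0)=r_d(G)$. Then $S(p)$ depends continuously on $p\in\R^{V\times d}$ near $p^0$. Hence a generic $p$ close to $p^0$ has a stress of rank $D$, and Theorem \ref{stress}(a) applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a $(d+1)$-connected graph and let $u,v$ be non-adjacent vertices. Suppose that at least one of the following holds:\\
(i) $G$ contains $K_{d+1}$ or, more generally, $G$ is anchored,\\
(ii) $t_d(G)\geq r_d(G)-1$,\\
(iii) $G+uv$ is globally rigid in $\R^d$.\\
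Then $\{u,v\}$ is weakly globally linked in $G$ in $\R^d$ if and only if
$$r_d(G+uv)=r_d(G)\quad\hbox{and}\quad t_d(G+uv)=t_d(G).$$
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{suff}. Let $\{u,v\}$ be weakly globally linked. Then $r_d(G+uv)=r_d(G)$ by Lemma \ref{jv}(a). Assume that $t_d(G+uv)>t_d(G)$. In case (i) this contradicts Lemma \ref{parity}. For the other cases note that
$$t_d(G)<t_d(G+uv)\leq r_d(G+uv)=r_d(G).$$
By Lemma \ref{gr}, $G$ is not globally rigid. In case (ii) the second inequality is an equality, so $G+uv$ is globally rigid, as it is in case (iii). This contradicts Lemma \ref{jv}(b).
\end{proof}

The definition of weak global linkedness allows a different realization for each pair. For anchored graphs one realization serves for all of them.

\begin{corollary}\label{closure}
Let $G$ be anchored.\\
(a) There is a generic realization of $G$ in which all weakly globally linked pairs of $G$ are globally linked.\\
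(b) If $G^+$ is obtained from $G$ by joining all weakly globally linked pairs, then every non-adjacent pair of $G^+$ is globally loose in $G^+$.
\end{corollary}

\begin{proof}
Part (a) follows from Theorems \ref{main} and \ref{suff}. For (b) let $p^0$ be a typical taut configuration of $G$. By Theorem \ref{main} and Lemma \ref{equiv}, the edges of $G^+$ are the pairs that are linked both in $G$ and in $(G,p^0)$. Adding them one at a time and using Lemma \ref{equiv}, we get $Z(G^+)=Z(G)$. We also have $F(G^+,p^0)=F(G,p^0)$ and $r_d(G^+)=r_d(G)$. So $G^+$ is anchored, and a pair that is weakly globally linked in $G^+$ is linked both in $G$ and in $(G,p^0)$. Hence it is an edge of $G^+$.
\end{proof}

\subsection{Pairs in rigid subgraphs}

Let $V_0\subseteq V$, let $V_1,\dots,V_k$ be the vertex sets of the components of $G-V_0$, and let $U_j\subseteq V_0$ be the set of neighbours of $V_j$. As in \cite{JV}, $\Clique(G,V_0)$ denotes the graph obtained from $G[V_0]$ by making each $U_j$ complete. The next lemma follows by the method of \cite[Section 4]{JV}.

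\begin{lemma}\label{reduction}
Let $G$ be connected and let $G[V_0]$ be $(u,v)$-rigid. Then $\{u,v\}$ is weakly globally linked in $G$ if and only if it is weakly globally linked in $H=\Clique(G,V_0)$.
\end{lemma}

\begin{proof}
If the pair is weakly globally linked in $G$, then it is weakly globally linked in $G\cup H$, and hence in $H$ by $k$ applications of Lemma \ref{jv}(c).

Conversely, let $\{u,v\}$ be globally linked in a generic framework $(H,p)$. By Lemma \ref{feas}(a) there is a finite set of representatives for the congruence classes of the frameworks equivalent to $(G[V_0],p)$. Let $Q_j$ consist of those restrictions of the representatives to $U_j$ that are not congruent to $p|_{U_j}$. Choose a point $y_j$ from the open set given by Lemma \ref{feas}(b) for $p|_{U_j}$ and $Q_j$, in such a way that $p$ together with $y_1,\dots,y_k$ is generic.

Contract each $V_j$ in $G$ to a single vertex and place this vertex at $y_j$. In any realization equivalent to the resulting framework, each $U_j$ is congruent to $p|_{U_j}$. So its restriction to $V_0$ is equivalent to $(H,p)$, and the distance between $u$ and $v$ is unchanged. Thus $\{u,v\}$ is weakly globally linked in the contracted graph, and hence in $G$ by repeated use of Lemma \ref{jv}(d).
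\end{proof}

The following theorem does not require $G$ to be anchored.

\begin{theorem}\label{cliquethm}
Let $G=(V,E)$ be a $(d+1)$-connected graph and let $u,v$ be non-adjacent vertices. Suppose that $G[V_0]$ is $(u,v)$-rigid in $\R^d$ and $V_0\neq V$. Then $H=\Clique(G,V_0)$ is $(d+1)$-connected and contains $K_{d+1}$, and $\{u,v\}$ is weakly globally linked in $G$ in $\R^d$ if and only if $t_d(H+uv)=t_d(H)$.
\end{theorem}

\begin{proof}
As $G[V_0]$ is rigid and not complete, $|V_0|\geq d+2$. A path of $G$ between two vertices of $V_0$ becomes a path of $H$ when its vertices outside $V_0$ are skipped. So $H$ is $(d+1)$-connected. The set $U_1$ either equals $V_0$ or separates $G$, and hence it spans a complete subgraph of $H$ on at least $d+1$ vertices.

By Lemma \ref{reduction} we may test weak global linkedness in $H$. If $uv$ is an edge of $H$, then $H+uv=H$ and both conditions hold. Otherwise we apply Theorem \ref{main}(i), noting that $r_d(H+uv)=r_d(H)$ because $H$ is rigid.
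\end{proof}

If $H$ is globally rigid, then the condition of Theorem \ref{cliquethm} holds by Lemma \ref{gr}. This is the sufficient condition of \cite[Theorem 4.5]{JV}. If $H+uv$ is globally rigid, then by the same lemma the condition says precisely that $H$ is globally rigid. In the plane, the proof of \cite[Theorem 5.1]{JV} shows that $H+uv$ is globally rigid when $V_0$ is the vertex set of an $\cR_2$-circuit of $G+uv$ through $uv$. Thus we recover that theorem, with the case $V_0=V$ covered by Theorem \ref{main}(iii).

\section{Concluding remarks}\label{sec:conc}

\subsection{Algorithmic aspects}

Let $G$ be $(d+1)$-connected, let $X$ span a $K_{d+1}$ in $G$, and put $I=V-X$. Give the edges positive weights, let $\Omega\in\Lambda(G)$ be the weighted Laplacian, and fix positions $p|_X$. Placing every other vertex at the weighted average of its neighbours gives
\begin{equation}\label{rubber}
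p|_I=-\Omega_{II}^{-1}\Omega_{IX}\,p|_X.
\end{equation}
This is the {\it rubber band embedding} studied by Linial, Lov\'asz and Wigderson \cite{LLW}.

\begin{proposition}\label{alg}
Let $G$ be a $(d+1)$-connected graph with a given subgraph $K_{d+1}$ on $X$, and let $p$ be a rubber band embedding whose weights and whose coordinates on $X$ are algebraically independent. Then $\{u,v\}$ is weakly globally linked in $G$ in $\R^d$ if and only if it is linked both in $G$ and in $(G,p)$. This can be decided by a randomized algorithm with bounded error in time polynomial in $n$, even if $d$ is part of the input.
\end{proposition}

\begin{proof}
Formula (\ref{rubber}) defines a rational map on $\Lambda(G)\times\R^{X\times d}$. Every taut pair satisfies (\ref{rubber}), so the closure of the image contains $Z(G)$. On the other hand, there is a non-empty open set of arguments for which $\Omega_{II}$ is positive definite and $p$ is in general position. For these, replace the block $\Omega_{XX}$ by $\Omega_{XI}\Omega_{II}^{-1}\Omega_{IX}$. The new matrix is positive semidefinite of rank $D$ and annihilates $\hat p$. It belongs to $\Lambda(G)$ because $G[X]$ is complete, so $p$ is taut.

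Hence the closure of the image is $Z(G)$, and algebraically independent arguments give a generic point of $Z(G)$. The first assertion now follows from Theorem \ref{main} and Lemma \ref{equiv}.

The entries of $\det(\Omega_{II})\,p$ are polynomials of degree at most $n$ in the arguments, so the relevant minors have degree at most $dn^2$. Choose the arguments, and the coordinates of a second configuration $q$, uniformly and independently from $\{1,\dots,100dn^2\}$. Compute the ranks of the rigidity matrices of $G$ and $G+uv$ at $p$ and at $q$. By the Schwartz--Zippel lemma \cite{Sch}, each of the four ranks has its generic value with probability at least $0.99$.
\end{proof}

By Theorem \ref{cliquethm}, the same test applies to a pair in any $(d+1)$-connected graph, once a proper $(u,v)$-rigid subgraph is given.

\subsection{Globally linked pairs in independent graphs}\label{sec:bip}

A non-adjacent pair $\{u,v\}$ is {\it $d$-stress-linked} in $G$ \cite{Gar} if it is linked in $G$ and, for generic $p$, every configuration $q$ with $S(G,p)\subseteq S(G,q)$ also satisfies $S(G+uv,p)\subseteq S(G+uv,q)$. Conjecture 6.1 of \cite{Gar} states that these are exactly the globally linked pairs. Jord\'an and Tanigawa \cite{JT} proved this for $d=2$, by showing that a non-adjacent globally linked pair lies in a subgraph whose rigidity matroid is connected. They left the corresponding statement for $d\geq3$ open. The following example refutes both statements for all $d\geq 3$, and it answers the question of \cite[Section 6.2]{JV}. It rests on the determinantal identity familiar from low rank matrix completion.

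\begin{proposition}\label{bip}
Let $d\geq3$ and let $G$ be obtained from $K_{d+2,d+2}$ by deleting an edge $uv$. Then $G$ is $(d+1)$-connected and $\cR_d$-independent, and $\{u,v\}$ is globally linked in $G$ in $\R^d$ and satisfies (\ref{crit}). However, $\{u,v\}$ is not $d$-stress-linked, and there is no $(u,v)$-rigid subgraph $G[V_0]$ for which $\Clique(G,V_0)$ is globally rigid.
\end{proposition}

\begin{proof}
Let the colour classes be $\{a_0,\dots,a_{d+1}\}$ and $\{b_0,\dots,b_{d+1}\}$, with $u=a_{d+1}$ and $v=b_{d+1}$. For a configuration $q$ in $\R^d$ put $\ell_{ij}=\|q_{a_i}-q_{b_j}\|^2$, and consider the matrix with entries
$$\langle q_{a_i}-q_{a_0},q_{b_j}-q_{b_0}\rangle=\tfrac12(\ell_{i0}+\ell_{0j}-\ell_{ij}-\ell_{00}),\qquad 1\leq i,j\leq d+1.$$
It has rank at most $d$, so its determinant is zero. The edge lengths of $G$ determine all entries except the last diagonal one. If these lengths come from a generic realization, then the leading $d\times d$ minor is non-zero. So the last entry is determined too, and with it $\|q_u-q_v\|$. Thus $\{u,v\}$ is globally linked.

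Clearly $G$ is $(d+1)$-connected. If $p$ is in general position, then each colour class has an affine dependency with no zero coefficient. Extend these dependencies by zeros to vectors $\lambda,\mu\in\R^V$. Then $\lambda\mu^T+\mu\lambda^T$ is a stress of $(G+uv,p)$ that is non-zero on $uv$. Hence (\ref{crit}) holds by Lemma \ref{equiv}.

By the theorem of Bolker and Roth \cite{BR}, $K_{d+2,d+2}$ is an $\cR_d$-circuit for $d\geq3$. So $G$ is $\cR_d$-independent. For generic $p$ we therefore have $S(G,p)=\{0\}\subseteq S(G,q)$ for all $q$, while the non-zero stress of $(G+uv,p)$ does not annihilate all $q$. Thus $\{u,v\}$ is not $d$-stress-linked.

Finally, $\{u,v\}$ is not linked in any proper subgraph of $G$. So a $(u,v)$-rigid subgraph $G[V_0]$ must have $V_0=V$, and then $\Clique(G,V_0)=G$. This graph is not redundantly rigid, and hence not globally rigid \cite{Hen}.
\end{proof}

For $d=3$ this graph has $10$ vertices and $24$ edges, so it is minimally rigid.

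\subsection{The remaining cases}\label{sec:open}

We expect (\ref{crit}) to characterize the weakly globally linked pairs in all $(d+1)$-connected graphs. By Theorem \ref{main} this would follow from the next statement, which concerns only the ranks of rigidity matrices. We have not been able to prove it.

\begin{conjecture}
Every $(d+1)$-connected graph $G$ with $t_d(G)\leq r_d(G)-2$ is anchored.
\end{conjecture}

The set $X$ is used in Lemma \ref{parity} to fix the position of $q$ relative to $p$. Without it, rotated and reflected copies of $q$ may contribute further real preimages and change the parity.

In the plane, arbitrary graphs are reduced to $3$-connected ones in \cite[Section 5.2]{JV}. For $d\geq3$, Lemma \ref{reduction} removes the small separators that lie outside a $(u,v)$-rigid subgraph, but we do not know a general reduction to the $(d+1)$-connected case.

\end{document}
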